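\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\dn}{\partial_{\vec n}}

\title{Sharp conditions for uniqueness and global stability in a two-stage diffusive population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a juvenile-adult reaction-diffusion model in a time-periodic and spatially heterogeneous environment, with reproduction rate $r$, maturation rate $s$ and inter-stage competition rates $c$ and $g$. We prove that a persistent population converges to a unique positive periodic solution, for all diffusion rates, if each of the ratios $c/r$ and $g/s$ varies by a factor of at most $1+2\exp(1)\approx6.44$. This constant is optimal on every domain and for every pair of diffusion rates. Beyond it there may be arbitrarily many positive periodic solutions and, in dimension at least two, arbitrarily many positive steady states. We also show that a positive periodic solution with $cU_1\le2r$ and $gU_2\le2s$ is globally stable, and that the constant $2$ is optimal. In a time-independent environment, global stability holds with no restriction on competition as soon as one of the two stages diffuses slowly. In a time-periodic environment, uniqueness may fail however slowly both stages diffuse.
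\end{abstract}

\section{Introduction}

Juveniles and adults of one species often move at different speeds. Each stage produces the other, through maturation or reproduction, and yet the two may compete for the same resources. It is natural to ask whether such a population, like an unstructured logistic one, has a long-time behavior that does not depend on its initial distribution.

We consider this question for the system
\begin{equation}\label{Eq1}
\begin{cases}
\partial_tu_1=d_1\Delta u_1+ru_2-su_1-(a+bu_1+cu_2)u_1 & x\in\Omega,\ t>t_0,\\
\partial_tu_2=d_2\Delta u_2+su_1-(e+fu_2+gu_1)u_2 & x\in\Omega,\ t>t_0,\\
\dn u_1=\dn u_2=0 & x\in\partial\Omega,\ t>t_0,
\end{cases}
\end{equation}
on a smooth bounded connected open set $\Omega\subset\R^n$ with outer normal $\vec n$. The unknowns $u_1$ and $u_2$ are the densities of juveniles and adults, and $d_1,d_2>0$ are their diffusion rates. The other coefficients are nonnegative functions of $(t,x)$, periodic in $t$. They describe reproduction ($r$), maturation ($s$), mortality ($a,e$), competition within a stage ($b,f$) and competition between the stages ($c,g$).

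\medskip

For time-independent coefficients, persistence and the existence of positive steady states were studied by Brown and Zhang \cite{BZ} and by Cantrell, Cosner and Mart\'inez \cite{CCM}. The role of the diffusion rates is examined in \cite{CCM,CCS}, nonlocal dispersal in \cite{OSUU}, and numerical schemes in \cite{Uba}. Uniqueness is harder, because the couplings $r-cu_1$ and $s-gu_2$ may change sign, so that \eqref{Eq1} has no comparison principle.

The closest earlier work is that of Gueguezo, Doumat\`e and Salako \cite{GDS}, whose stability results are the strongest ones known to us. They show that a persistent population has a positive periodic solution ${\bf U}=(U_1,U_2)$, and that ${\bf U}$ is unique and globally stable if the linearization at ${\bf U}$ is cooperative, that is, if
\begin{equation}\label{coop}
cU_1\le r\quad\text{and}\quad gU_2\le s
\end{equation}
\cite[Theorem 2.5]{GDS}. They verify \eqref{coop} when $c/r$ and $g/s$ are constant \cite[Corollary 2.7]{GDS}, and when the coefficients are time-independent, $e>0$, and both diffusion rates are small \cite[Theorem 2.11]{GDS}. They leave open whether uniqueness holds in general, and they ask whether the last result extends to time-periodic coefficients.

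\medskip

We answer both questions in the negative, and we extend each of the three results to a range in which the linearization need not be cooperative.
\begin{itemize}
\item Condition \eqref{coop} can be replaced by $cU_1\le2r$ and $gU_2\le2s$ (Theorem \ref{TH1}). The constant $2$ is optimal (Theorem \ref{TH5}).
\item The ratios $c/r$ and $g/s$ may vary in space and time by a factor $1+2\exp(1)$ (Corollary \ref{Cor}). This constant is optimal too (Theorem \ref{TH4}).
\item For time-independent coefficients, one small diffusion rate is enough (Theorem \ref{TH3}). For periodic coefficients, two small diffusion rates are enough if at each location the ratios vary in time by a factor less than $1+2\exp(1)$, uniformly in the location (Corollary \ref{Cor}). They are not enough in general (Theorem \ref{TH5}).
\end{itemize}

Several of our tools have a history. The distance used for Theorem \ref{TH2} is a modification of Thompson's part metric \cite{Thompson}, in the spirit of contraction analysis with state-dependent norms \cite{FS,Coogan}. The functional used for Theorem \ref{TH3} modifies the weighted Volterra functional of \cite{NSW}. Imitating a subdomain by a large potential is a familiar device in realization problems \cite{PR}. Recovering coefficients from a prescribed solution is also familiar; see \cite{LX} for a recent use in a predator-prey model.

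\medskip

Section \ref{sec2} contains the notation and the statements. Section \ref{sec3} proves the stability results for periodic environments, Section \ref{sec4} treats the case of one slow stage, and Section \ref{sec5} constructs the counterexamples.

\section{Notations, Definitions and Main Results}\label{sec2}

\subsection{Notations and Definitions}

The following hypothesis, taken from \cite{GDS}, is in force throughout.

\medskip
\noindent{\bf (H1)} The functions $a,b,c,e,f,g,r,s$ are nonnegative, H\"older continuous on $\R\times\Om$ and $T$-periodic in $t$, and $r,s,b,f$ are strictly positive.
\medskip

We write $h_{\min}$ and $h_{\max}$ for the extreme values of a periodic function $h$ on $\R\times\Om$, and $\|\cdot\|$ for the supremum norm. The upright letter $\ee$ is Euler's number, and
\[
\Theta:=1+2\ee .
\]
To treat the two stages together we put
\[
(r_1,m_1,b_1,c_1)=(r,a+s,b,c),\qquad (r_2,m_2,b_2,c_2)=(s,e,f,g).
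\]
With $j=3-i$, the equations in \eqref{Eq1} become
\begin{equation}\label{Eq2}
\partial_tu_i=d_i\Delta u_i+(r_i-c_iu_i)u_j-(m_i+b_iu_i)u_i,\qquad i=1,2.
\end{equation}

For nonnegative ${\bf u}_0\in[C(\Om)]^2\setminus\{{\bf 0}\}$, let ${\bf u}(t,\cdot;{\bf u}_0,t_0)$ be the solution that equals ${\bf u}_0$ at time $t_0$. It is global, and for $t>t_0$ it is strictly positive and of class $C^{1,2}$ up to the boundary. Let $\bar r=\max_i(r_i)_{\max}$ and $\underline b=\min_i(b_i)_{\min}$. Every solution is a subsolution of the cooperative system $\partial_tv_i=d_i\Delta v_i+\bar rv_j-\underline bv_i^2$. Comparison with $y'=\bar ry-\underline by^2$ therefore gives
\begin{equation}\label{K}
u_1,u_2\le K:=1+\bar r/\underline b
\end{equation}
after a time that depends only on $\|{\bf u}_0\|$. Periodic solutions satisfy \eqref{K} at all times.

Let $\lambda_*$ be the principal eigenvalue of the periodic linearization of \eqref{Eq1} at ${\bf 0}$, with the convention that $\lambda_*>0$ means growth. We use the following facts from \cite[Theorems 2.1 and 2.4]{GDS}. If $\lambda_*\le0$, every nonnegative solution tends to ${\bf 0}$. If $\lambda_*>0$, there is a positive $T$-periodic solution, and there is a positive steady state when the coefficients are time-independent. In particular, $\lambda_*>0$ whenever a positive periodic solution exists.

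The property that we study is the following.

\medskip
\noindent{\bf (GS)} System \eqref{Eq1} has exactly one positive $T$-periodic solution ${\bf U}$. For each nonnegative ${\bf u}_0\ne{\bf 0}$ there are $C,\delta>0$ such that
\[
\sup_{t_0\in\R}\|{\bf u}(t+t_0,\cdot;{\bf u}_0,t_0)-{\bf U}(t+t_0,\cdot)\|\le C\ee^{-\delta t}\qquad\text{for all }t\ge0.
\]

Uniqueness is a consequence of the convergence statement. For time-independent coefficients, ${\bf U}$ is then a steady state.

\subsection{Main Results}

We begin with a condition on one periodic solution.

\begin{tm}\label{TH1}
Suppose that \eqref{Eq1} has a positive $T$-periodic solution ${\bf U}$ with
\begin{equation}\label{prod}
\Big\|1-\frac{cU_1}{r}\Big\|\,\Big\|1-\frac{gU_2}{s}\Big\|\le1.
\end{equation}
Then {\bf (GS)} holds. In particular, {\bf (GS)} holds if $cU_1\le2r$ and $gU_2\le2s$.
\end{tm}

The next criterion requires no knowledge of ${\bf U}$. We set $r_i/c_i=+\infty$ where $c_i=0$.

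\begin{tm}\label{TH2}
Assume that $\lambda_*>0$. Suppose that for $i=1,2$ there is a positive $T$-periodic function $\psi_i\in C^{1,2}(\R\times\Om)$ with
\begin{equation}\label{super}
\partial_t\psi_i\ge d_i\Delta\psi_i-(m_i+b_i\psi_i)\psi_i\ \text{ in }\Omega,\qquad \dn\psi_i\ge0\ \text{ on }\partial\Omega,
\end{equation}
and
\begin{equation}\label{pinch}
\min\Big\{\frac{r_i}{c_i},4K\Big\}\le\psi_i\le\Theta\,\frac{r_i}{c_i}.
\end{equation}
Then {\bf (GS)} holds.
\end{tm}

The case $\psi_i=r_i/c_i$ is the criterion of \cite[Proposition 2.6]{GDS}. The room left in \eqref{pinch} yields conditions that are easy to check.

\begin{coro}\label{Cor}
\begin{itemize}
\item[\rm(i)] Suppose that
\begin{equation}\label{contrast}
\Big(\frac cr\Big)_{\max}\le\Theta\Big(\frac cr\Big)_{\min}\quad\text{and}\quad\Big(\frac gs\Big)_{\max}\le\Theta\Big(\frac gs\Big)_{\min}.
\end{equation}
Then {\bf (GS)} holds for all $d_1,d_2>0$ for which $\lambda_*>0$.
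\item[\rm(ii)] Suppose that, for some $\theta\in[1,\Theta)$,
\[
\max_t\frac{c_i}{r_i}(t,x)\le\theta\min_t\frac{c_i}{r_i}(t,x)\qquad\text{for all }x\in\Om,\ i=1,2.
\]
Then there is $d_*>0$ such that {\bf (GS)} holds whenever $d_1,d_2<d_*$ and $\lambda_*>0$.
\end{itemize}
\end{coro}

Time-independent coefficients satisfy the hypothesis of (ii) with $\theta=1$. For them, one of the diffusion rates may in fact be arbitrary.

\begin{tm}\label{TH3}
Suppose that the coefficients are time-independent. Then there is $d_0>0$ such that {\bf (GS)} holds whenever $\min\{d_1,d_2\}<d_0$ and $\lambda_*>0$.
\end{tm}

Our last two theorems show that $\lambda_*>0$ does not imply uniqueness, and that neither $\Theta$ in \eqref{contrast} nor $2$ in Theorem \ref{TH1} can be increased.

\begin{tm}\label{TH4}
Let $\Omega$, $d_1$, $d_2$ and $T$ be arbitrary, and let $\theta>\Theta$ and $N\in\mathbb N$. There are smooth coefficients satisfying {\bf (H1)}, with
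\[
g\equiv0\quad\text{and}\quad(c/r)_{\max}\le\theta\,(c/r)_{\min},
\]
for which \eqref{Eq1} has at least $N$ positive $T$-periodic solutions. If $n\ge2$, the coefficients and these solutions can be taken time-independent.
\end{tm}

\begin{tm}\label{TH5}
Let $\varepsilon>0$. In each of the following two settings there are smooth coefficients satisfying {\bf (H1)} for which \eqref{Eq1} has two positive $T$-periodic solutions, one of which satisfies
\begin{equation}\label{twoeps}
cU_1\le(2+\varepsilon)r\quad\text{and}\quad gU_2\le(2+\varepsilon)s.
\end{equation}
\begin{itemize}
\item[\rm(i)] The period $T$ is prescribed, and the coefficients and both solutions are independent of $x$. Thus one example serves for all $\Omega$ and all $d_1,d_2>0$.
\item[\rm(ii)] The domain $\Omega\subset\R^n$, $n\ge1$, and the rates $d_1,d_2$ are prescribed, and the coefficients and both solutions are independent of $t$.
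\end{itemize}
\end{tm}

Part (i) answers the question raised after \cite[Theorem 2.11]{GDS}.

\begin{rk}\rm
The examples in Theorem \ref{TH4} have $e>0$. For small $\lambda>0$, the pair $(u_2,\lambda u_1)$ then solves a system of the form \eqref{Eq1}, with maturation rate $\lambda r$ and juvenile mortality $e-\lambda r\ge0$, in which the two ratios are interchanged up to constant factors. Hence neither of the two constants in \eqref{contrast} can be increased. We do not determine the best constant in two narrower situations: Corollary \ref{Cor}(ii), and Corollary \ref{Cor}(i) restricted to time-independent coefficients on an interval.
\end{rk}

\section{Proofs of the Stability Results}\label{sec3}

We start with two elementary facts. The first concerns maximum points.

\medskip
\noindent{\bf (M)} If $W\in C^2(\Om)$ attains its maximum at $x$, and either $x\in\Omega$ or $\dn W(x)\le0$, then $\nabla W(x)=0$ and $\Delta W(x)\le0$.
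\medskip

Indeed, at a boundary maximum the tangential derivatives vanish and $\dn W\ge0$, so the gradient is zero. The Hessian form is then nonpositive on inward directions, and hence on all directions.

\begin{lem}\label{max}
Let $W_l$ be finitely many functions in $C^{1,2}([t_1,\infty)\times\Om)$, let $\delta\ge0$, and put $D(t)=\max_{l,x}(W_l(t,x))_+$. Suppose that $\partial_tW_l(t,x)\le-\delta D(t)$ whenever $W_l(t,x)=D(t)>0$. Then $D(t)\le\ee^{-\delta(t-t_1)}D(t_1)$ for $t\ge t_1$.
\end{lem}

\begin{proof}
Otherwise, for some $\eta>0$, the function $\ee^{\delta(t-t_1)}D(t)$ reaches $D(t_1)+\eta(1+t-t_1)$ at a first time $t>t_1$. At a point where $W_l(t,x)=D(t)$ we then have $\partial_tW_l+\delta D>0$, a contradiction.
\end{proof}

Uniformity in $t_0$ in {\bf (GS)} needs no separate argument. By periodicity we may take $t_0\in[0,T]$. By continuous dependence, for fixed $\tau>0$ the functions ${\bf u}(t_0+\tau,\cdot;{\bf u}_0,t_0)$ then have common positive upper and lower bounds. The constants in this section depend on the solution only through such bounds.

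\subsection{Proof of Theorem \ref{TH1}}

Let ${\bf U}$ be a positive solution of \eqref{Eq2}, let ${\bf u}$ be a positive pair of functions, and set
\[
P_i=\frac{U_i}{u_i}-1,\qquad k_i=1-\frac{c_iU_i}{r_i}.
\]
The difference of the per capita growth rates of $U_i$ and $u_i$, multiplied by $U_i/u_i$, is
\[
\frac{U_i}{u_i}\Big[r_i\Big(\frac{U_j}{U_i}-\frac{u_j}{u_i}\Big)-c_i(U_j-u_j)-b_i(U_i-u_i)\Big]
=\frac{r_iu_j}{u_i}(k_iP_j-P_i)-b_iU_iP_i.
\]
Hence ${\bf u}$ solves \eqref{Eq2} if and only if
\begin{equation}\label{Peq}
\partial_tP_i=d_i\Delta P_i+2d_i\nabla\log u_i\cdot\nabla P_i+\frac{r_iu_j}{u_i}(k_iP_j-P_i)-b_iU_iP_i,\qquad i=1,2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TH1}]
By \eqref{prod} there are constants $w_1,w_2>0$ with $\|k_i\|w_j\le w_i$ for $i=1,2$. Let ${\bf u}$ be a positive solution, and consider the four functions $\pm P_i/w_i$ for $t\ge t_0+1$. They satisfy the Neumann condition. Suppose that $\sigma P_i/w_i$, with $\sigma=\pm1$, attains their common maximum $D(t)$ at some point. There
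\[
\sigma(k_iP_j-P_i)\le(\|k_i\|w_j-w_i)D\le0.
\]
By {\bf (M)} and \eqref{Peq}, $\sigma\partial_tP_i/w_i\le-\delta D$ at that point, where $\delta=\min_i(b_iU_i)_{\min}>0$. Lemma \ref{max} shows that $P_1$ and $P_2$ decay exponentially. Since $U_i-u_i=u_iP_i$ and ${\bf u}$ is bounded, {\bf (GS)} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{TH2} and Corollary \ref{Cor}}

We shall measure the distance between two densities with a length element $dz/\Phi(z)$. The choice $\Phi(z)=z$ would give the part metric. We define instead $\Phi:(0,\Theta+1)\to(0,\infty)$ by
\[
\Phi(z)=\begin{cases}z&0<z\le2,\\ (z-1)\big(2-\log(z-1)\big)&2\le z\le1+\ee,\end{cases}
\qquad\text{and}\qquad\Phi(\Theta+1-z)=\Phi(z).
\]
This function is $C^1$ and concave, and $\Phi(z)\le\min\{z,\ee\}$. Let $\ell_z(R)=\Phi(z)+\Phi'(z)(R-z)$ be its tangent line at $z$.

\begin{lem}\label{Phi}
Let $0<z<\Theta+1$.
\begin{itemize}
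\item[\rm(i)] $\ell_z(0)\ge0$. Equivalently, $z/\Phi(z)$ is nondecreasing.
\item[\rm(ii)] $\ell_z(R)\ge|R-z|$ for $1\le R\le\Theta$. If $z\le2$, this holds for all $R\ge1$.
\item[\rm(iii)] $\Gamma(z):=z(\Theta-z)\Phi'(z)-(\Theta-2z)\Phi(z)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This follows from concavity and $\Phi(0+)=0$.

(ii) If $z\le2$ and $R\ge1$, then $\ell_z(R)=R\ge|R-z|$. If $2\le z\le1+\ee$, put $\xi=z-1$. Then $\Phi'(z)=1-\log\xi$, and
\[
\ell_z(1)=z-1,\qquad\ell_z(\Theta)-(\Theta-z)=2(\xi-\ee\log\xi)\ge0.
\]
The inequality on $[1,\Theta]$ follows from the convexity of $R\mapsto|R-z|$. The symmetry $(z,R)\mapsto(\Theta+1-z,\Theta+1-R)$ gives the case $z>1+\ee$.

(iii) For $z\le2$ we have $\Gamma=z^2$. For $2\le z\le\Theta/2$, the bounds $\Phi\le z$ and $\log\xi\le\xi/\ee$ give
\[
\frac{\Gamma}{z}\ge z-(\Theta-z)\log\xi\ge1-\frac{\xi(\ee-\xi)}{\ee}\ge1-\frac\ee4>0.
\]
For $\Theta/2<z\le1+\ee$ we have $\Phi'\ge0$ and $\Theta-2z<0$, so $\Gamma>0$. For larger $z$ put $\zeta=\Theta-z$. If $1\le\zeta\le\ee$, then $\Phi=\zeta(2-\log\zeta)$ and $\zeta\Phi'=\zeta-\Phi$, so $\Gamma=\zeta(z-\Phi)>0$. If $-1<\zeta\le1$, then $\Phi=\zeta+1$ and $\Gamma=z-\zeta(\zeta+1)\ge2\ee-2$.
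\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Let ${\bf u}$ be a positive solution, considered at times when \eqref{K} holds. Put $\rho_i=\psi_i/\Theta$ and $z_i=u_i/\rho_i$. Then
\begin{equation}\label{zeq}
\partial_tz_i=d_i\Delta z_i+2d_i\nabla\log\rho_i\cdot\nabla z_i+\Big(\frac{r_i}{\rho_i}-c_iz_i\Big)u_j-\nu_iz_i+b_i\rho_iz_i(\Theta-z_i),
\end{equation}
where $\nu_i=(\partial_t\psi_i-d_i\Delta\psi_i)/\psi_i+m_i+b_i\psi_i\ge0$. On the boundary, $\dn z_i=-z_i\dn\log\rho_i\le0$. Let $R_i=r_i/(c_i\rho_i)$. By \eqref{pinch} and $\Theta<8$, at every point $(t,x)$
\begin{equation}\label{alt}
\text{either}\quad1\le R_i\le\Theta,\qquad\text{or}\quad R_i>\Theta,\ \ \psi_i\ge4K\ \text{ and }\ z_i<2.
\end{equation}

\noindent{\bf Step 1. An upper bound.} Where $z_i>\Theta$, the first alternative holds, so $r_i/\rho_i-c_iz_i\le0$. By {\bf (M)}, at a spatial maximum of $z_i$ that exceeds $\Theta$ we have $\partial_tz_i\le-(b_i\psi_i)_{\min}(z_i-\Theta)$. Lemma \ref{max} shows that $(z_i-\Theta)_+$ decays exponentially. Thus $z_i\le\Theta+\frac12$ for $t\ge t_1$, where $t_1-t_0>0$ depends only on $\|{\bf u}_0\|$.

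Fix a positive $T$-periodic solution ${\bf U}$, and mark the quantities attached to it with a tilde. By periodicity, $\tilde z_i\le\Theta$ at all times.

\medskip
\noindent{\bf Step 2. A change of variables.} Let $\Psi$ be a primitive of $1/\Phi$. It is an increasing $C^2$ diffeomorphism of $(0,\Theta+1)$ onto $\R$. For $t\ge t_1$, the function $Y_i=\Psi(z_i)$ satisfies
\begin{equation}\label{Yeq}
\partial_tY_i=d_i\Delta Y_i+d_i\Phi'(z_i)|\nabla Y_i|^2+2d_i\nabla\log\rho_i\cdot\nabla Y_i+H_i(t,x,Y_i,\log u_j),
\end{equation}
where, with $z=\Psi^{-1}(Y)$,
\[
H_i(t,x,Y,L)=\frac{(r_i/\rho_i-c_iz)\ee^L-\nu_iz+b_i\rho_iz(\Theta-z)}{\Phi(z)}.
\]
Since $\partial_Y=\Phi\,\partial_z$, we find
\[
\Phi\cdot\big(\partial_YH_i+|\partial_LH_i|\big)
=-\ee^L\Big[c_i\Phi+\Big(\frac{r_i}{\rho_i}-c_iz\Big)\Phi'-\Big|\frac{r_i}{\rho_i}-c_iz\Big|\Big]-\nu_i\ell_z(0)-b_i\rho_i\Gamma(z).
\]
Let $z$ lie between $z_i(t,x)$ and $\tilde z_i(t,x)$. If $c_i>0$, the bracket equals $c_i(\ell_z(R_i)-|R_i-z|)$, which is nonnegative by \eqref{alt} and Lemma \ref{Phi}(ii). If $c_i=0$, then $z<2$ and the bracket vanishes. For such $z$ and all $L$ we therefore have
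\begin{equation}\label{dom}
\partial_YH_i+|\partial_LH_i|\le-b_i\rho_i\frac{\Gamma(z)}{\Phi(z)}<0.
\end{equation}

\noindent{\bf Step 3. Contraction.} Let $D(t)=\max_i\|Y_i(t,\cdot)-\tilde Y_i(t,\cdot)\|$. Since $\Psi'(z)\ge1/z$,
\begin{equation}\label{logD}
|\log u_j-\log U_j|\le D(t).
\end{equation}
Suppose that $\sigma(Y_i-\tilde Y_i)=D(t)>0$ at $(t,x)$, with $\sigma=\pm1$. Then $\sigma(z_i-\tilde z_i)>0$ there. If $x\in\partial\Omega$, Lemma \ref{Phi}(i) gives
\[
\sigma\dn(Y_i-\tilde Y_i)=-\sigma\Big(\frac{z_i}{\Phi(z_i)}-\frac{\tilde z_i}{\Phi(\tilde z_i)}\Big)\dn\log\rho_i\le0.
\]
So {\bf (M)} applies, and $\nabla Y_i=\nabla\tilde Y_i$ and $\sigma\Delta(Y_i-\tilde Y_i)\le0$ at $(t,x)$. By concavity, $\sigma(\Phi'(z_i)-\Phi'(\tilde z_i))\le0$. We subtract the equations \eqref{Yeq} for $Y_i$ and $\tilde Y_i$, and apply the mean value theorem to $H_i$. By \eqref{dom} and \eqref{logD},
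\[
\sigma\partial_t(Y_i-\tilde Y_i)\le-b_i\rho_i\frac{\Gamma(z)}{\Phi(z)}D(t)
\]
for some $z$ between $z_i$ and $\tilde z_i$.

Lemma \ref{max} with $\delta=0$ gives $D(t)\le D(t_1)$. As $\tilde Y_i$ is bounded, $z_i$ and $\tilde z_i$ stay in a compact subinterval of $(0,\Theta+1)$, on which $\Gamma/\Phi$ has a positive minimum. A second application of Lemma \ref{max} shows that $D$ decays exponentially. By \eqref{logD}, this proves {\bf (GS)}.
\end{proof}

We shall use several times that smooth functions satisfying the Neumann condition are dense in $C(\Om)$. This is seen by applying the Neumann heat semigroup for a short time.

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) By \eqref{contrast}, either $c_i\equiv0$ or $c_i>0$ everywhere. Take the constant $\psi_i=4K$ in the first case and $\psi_i=(r_i/c_i)_{\max}$ in the second.

(ii) The function $\psi_i^0(x)=\min\{\max_t(r_i/c_i)(t,x),4K\}$ is positive and continuous, and it satisfies $\min\{r_i/c_i,4K\}\le\psi_i^0\le\theta r_i/c_i$. Choose a smooth $\psi_i(x)$ with $\dn\psi_i=0$ and $\psi_i^0\le\psi_i\le(\Theta/\theta)\psi_i^0$. Then \eqref{pinch} holds. For small $d_i$ we have $d_i\Delta\psi_i\le b_i\psi_i^2$, which gives \eqref{super}.
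\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{sec4}

In this section the coefficients are time-independent. Suppose that the theorem is false. Then there is a sequence $(d_1^k,d_2^k)$ with $\min\{d_1^k,d_2^k\}\to0$, along which $\lambda_*>0$ and {\bf (GS)} fails. We only use the symmetric form \eqref{Eq2}, with $m_i\ge0$, so we may assume that $d_1^k\to0$. By Corollary \ref{Cor}(ii), we may also assume that $d_2^k\ge d_*$. Let ${\bf U}^k$ be a positive steady state for these rates.

\begin{lem}\label{limit}
\begin{itemize}
\item[\rm(i)] Along a subsequence, ${\bf U}^k$ converges uniformly to a strictly positive pair $(V_1,V_2)$ with $c_1V_1<r_1$ on $\Om$.
\item[\rm(ii)] There is a continuous function $\phi$ with $c_1\phi<r_1$ on $\Om$ such that, for large $k$, every positive solution eventually satisfies $u_1\le\phi$.
\end{itemize}
\end{lem}

\begin{proof}
Put $F(x,u,v)=r_1v/u-c_1v-m_1-b_1u$. For $v\ge0$ it is strictly decreasing in $u>0$. For $v>0$ it has a unique zero $u=w(x,v)$. This zero is continuous in $(x,v)$, and it satisfies $c_1w<r_1$.

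(i) By Theorem \ref{TH1}, no subsequence of ${\bf U}^k$ tends uniformly to zero. At a maximum of $U_1^k$ we have $b_1(U_1^k)^2\le r_1U_2^k$. Hence $\liminf\|U_2^k\|>0$. By \eqref{K} and $d_2^k\ge d_*$, the functions $\Delta U_2^k$ are uniformly bounded. Along a subsequence, $U_2^k$ therefore converges uniformly to some $V_2\not\equiv0$. Moreover, $-\Delta U_2^k+CU_2^k\ge0$ with $C>0$ independent of $k$. In terms of the Neumann resolvent, this gives $U_2^k\ge(C+1-\Delta)^{-1}U_2^k$. Passing to the limit, we get $V_2>0$ on $\Om$.

Let $V_1=w(\cdot,V_2)$. Given $\eta>0$, choose a smooth $\phi$ with $\dn\phi=0$ and $(1+\eta)V_1\le\phi\le(1+2\eta)V_1$. If the maximum of $U_1^k/\phi$ is at least $1$, then {\bf (M)} gives, at a maximum point,
\[
0\le d_1^k\frac{\Delta\phi}{\phi}+F(x,\phi,U_2^k).
\]
The right side is negative on $\Om$ for large $k$. So $U_1^k\le(1+2\eta)V_1$ for large $k$. The lower bound is obtained in the same way at a minimum point.

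(ii) Choose a smooth $\phi$ with $\dn\phi=0$, $\phi>w(\cdot,K)$ and $c_1\phi<r_1$ on $\Om$. There is $\eta>0$ such that, for $u\ge\phi$ and $0\le v\le K$,
\[
F(x,u,v)\le F(x,\phi,v)\le F(x,\phi,K)\le-2\eta.
\]
Let $k$ be so large that $d_1^k\Delta\phi\le\eta\phi$. Once \eqref{K} holds, we have $\partial_t\log(u_1/\phi)\le-\eta$ at every spatial maximum of $u_1/\phi$ where $u_1\ge\phi$. Hence $u_1\le\phi$ from some time on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
We show that {\bf (GS)} holds for large $k$ in the subsequence, which is a contradiction. We omit the index $k$. For a positive solution ${\bf u}$, set
\[
p=\frac{u_1}{U_1},\quad q=\frac{u_2}{U_2},\qquad A_i=r_iU_1U_2,\quad B_i=b_iU_i^3,\quad C_i=c_iU_i^2U_j.
\]
Then $p$ and $q$ satisfy the Neumann condition and
\begin{equation}\label{pq}
\begin{aligned}
U_1^2\partial_tp&=d_1\nabla\cdot(U_1^2\nabla p)+A_1(q-p)-C_1p(q-1)-B_1p(p-1),\\
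U_2^2\partial_tq&=d_2\nabla\cdot(U_2^2\nabla q)+A_2(p-q)-C_2q(p-1)-B_2q(q-1).
\end{aligned}
\end{equation}
By Lemma \ref{limit}, the functions $A_i,B_i,C_i$ converge uniformly as $k\to\infty$. The lemma also gives $\kappa\in(0,1)$, independent of large $k$ and of ${\bf u}$, such that for large $t$
\begin{equation}\label{kappa}
A_i,B_i\ge\kappa,\qquad p,q\le1/\kappa,\qquad A_1-C_1\max\{p,1\}\ge2\kappa.
\end{equation}
We consider only such times.

\medskip
\noindent{\bf Step 1. The functional.} Let $\eta>0$ be small. Below, $\kappa_1,\kappa_2$ and $M$ denote positive constants independent of $\eta$, $k$ and ${\bf u}$, while $M_\eta$ may depend on $\eta$. Choose smooth nonnegative $\hat A_i,\hat C_i$, independent of $k$, that are within $\eta$ of $A_i,C_i$ for all large $k$. Define
\[
\omega(x,p)=\frac{\hat A_2+\hat C_2p}{\hat A_1-\hat C_1p},\qquad\gamma(x,p)=\omega(x,p)\frac{p-1}{p}.
\]
In the range of $p$ allowed by \eqref{kappa}, the denominator of $\omega$ is at least $\kappa$, and
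\[
\partial_p\gamma=\frac{\hat A_2\big(\hat A_1-\hat C_1+\hat C_1(p-1)^2\big)p^{-2}+\hat C_2(\hat A_1-\hat C_1)}{(\hat A_1-\hat C_1p)^2}.
\]
Hence, in this range,
\begin{equation}\label{gam}
\kappa_1\le\omega\le M,\qquad\partial_p\gamma\ge\frac{\kappa_1}{p^2},\qquad|\nabla_x\gamma|\le M_\eta\frac{|p-1|}{p}.
\end{equation}
Let
\[
E(t)=\int_\Omega\Big[U_1^2\int_1^p\gamma(x,\xi)\,d\xi+U_2^2(q-1-\log q)\Big],\qquad I(t)=\int_\Omega\big[(p-1)^2+(q-1)^2\big].
\]
By \eqref{kappa} and \eqref{gam}, $I\le ME$.

\medskip
\noindent{\bf Step 2. Dissipation.} Multiply the equations \eqref{pq} by $\gamma$ and $(q-1)/q$ respectively, add them, and integrate. The diffusion of $q$ gives a nonpositive term. By \eqref{gam} and Young's inequality, the diffusion of $p$ gives
\[
-d_1\int_\Omega U_1^2\big(\partial_p\gamma|\nabla p|^2+\nabla_x\gamma\cdot\nabla p\big)\le d_1M_\eta\int_\Omega(p-1)^2.
\]
The reaction terms add up to
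\begin{multline*}
\big[\omega(A_1-C_1p)-A_2-C_2p\big]\frac{(p-1)(q-p)}{p}-A_2\frac{(p-q)^2}{pq}\\
-\big[\omega(B_1+C_1)+C_2\big](p-1)^2-B_2(q-1)^2.
\end{multline*}
The first bracket is at most $M\eta$ in absolute value, by the choice of $\omega$. Also,
\[
\frac{|p-1||q-p|}{p}\le M\Big[(p-1)^2+\frac{(p-q)^2}{pq}\Big].
\]
For $q\le2p$ this follows from $1/p\le\sqrt{2/(pq)}$. For $q>2p$ it follows from $(q-p)/q\ge1/2$ and $|p-1|\le1/\kappa$. We now fix $\eta$ small, and then take $k$ so large that $d_1M_\eta$ is small. This yields
\begin{equation}\label{diss}
E'(t)\le-\kappa_2I(t).
\end{equation}

\noindent{\bf Step 3. Convergence.} Fix such a $k$. The orbit of ${\bf u}$ is eventually bounded in $C^1(\Om)$. By \eqref{diss}, $I$ tends to zero along a sequence of times going to infinity. Along it, $p,q\to1$ uniformly, and so $E\to0$. Since $E$ is nonincreasing and $I\le ME$, it follows that $p,q\to1$ uniformly as $t\to\infty$. For large $t$, therefore, $E$ is bounded by a multiple of $I$, and \eqref{diss} gives exponential decay of $E$ and $I$. Interpolation with the $C^1$ bound gives exponential convergence in the supremum norm. Thus {\bf (GS)} holds.
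\end{proof}

\section{Proofs of Theorems \ref{TH4} and \ref{TH5}}\label{sec5}

\subsection{Proof of Theorem \ref{TH5}(i)}

We first find a periodic solution of \eqref{Peq}, and then recover the coefficients from it. We may assume that $\varepsilon<1$. Put $\gamma=1+\varepsilon$.

\medskip
\noindent{\bf Step 1.} Consider the linear system
\[
P_1'=\sigma_1(-\gamma P_2-P_1),\qquad P_2'=\sigma_2(P_1-P_2),
\]
with $T/2$-periodic coefficients $\sigma_i$. First let $(\sigma_1,\sigma_2)$ equal $(L,0)$ on $(0,T/4)$ and $(0,L)$ on $(T/4,T/2)$. As $L\to\infty$, the monodromy map tends to $(P_1,P_2)\mapsto(-\gamma P_2,-\gamma P_2)$, whose eigenvalues are $0$ and $-\gamma$. Take $L$ large and approximate in $L^1$. We obtain smooth positive $\sigma_i$ with $\int_0^T\sigma_2>4\log2$, for which the monodromy map has an eigenvalue in $(-2,-1)$. Write this eigenvalue as $-\ee^{\delta T/2}$, so that $0<\delta T<2\log2$.

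Multiply the corresponding Floquet solution by $\ee^{-\delta t}$. This gives a smooth nowhere vanishing vector ${\bf P}=(P_1,P_2)$ with ${\bf P}(t+T/2)=-{\bf P}(t)$ and
\begin{equation}\label{Pode}
P_i'=\sigma_i(k_iP_j-P_i)-\delta P_i,\qquad i=1,2,
\end{equation}
where $k_1=-\gamma$ and $k_2=1$. Scale ${\bf P}$ so that $|P_i|\le1/3$. Then $(1+P_j)/(1+P_i)\in[1/2,2]$.

\medskip
\noindent{\bf Step 2.} The function $P_1-P_2/2$ is antiperiodic, so it has a zero. On an interval around that zero, $P_2\ne0$ and $1/4\le P_1/P_2\le1$. Let $\beta\ge0$ be smooth, $T$-periodic, and supported in the translates of this interval. Replace $\sigma_1$ and $k_1$ by
\[
\sigma_1+\beta\qquad\text{and}\qquad\frac{-\gamma\sigma_1+\beta P_1/P_2}{\sigma_1+\beta}.
\]
Then \eqref{Pode} still holds, and $-\gamma\le k_1\le1$. With the new functions, put $\rho_i=\sigma_i(1+P_j)/(1+P_i)$ and
\[
m_i=\frac1T\int_0^T\rho_ik_i\,dt-\delta.
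\]
We have $m_2>0$ by Step 1, and $m_1>0$ if $\int_0^T\beta$ is large enough.

\medskip
\noindent{\bf Step 3.} The equations $U_i'=(\rho_ik_i-\delta-m_i)U_i$ have positive $T$-periodic solutions, each determined up to a constant factor. Set
\[
r_i=\frac{\rho_iU_i}{U_j},\qquad c_i=\frac{\rho_i(1-k_i)}{U_j},\qquad b_i=\frac{\delta}{U_i}.
\]
Choose the factor in $U_2$ so small that $a:=m_1-r_2$ is positive. Then {\bf (H1)} holds, ${\bf U}$ solves \eqref{Eq2}, and $1-c_iU_i/r_i=k_i$. In particular $g\equiv0$ and $cU_1\le(2+\varepsilon)r$.

Finally, let $u_i=U_i/(1+P_i)$. Then $r_iu_j/u_i=\sigma_i$, so \eqref{Pode} is the same as \eqref{Peq}. Hence ${\bf u}$ is a second positive $T$-periodic solution.\qed

\subsection{Reduction to a nonlocal scalar equation}

In the remaining examples the adults carry the juvenile density at a few points to the rest of the habitat. We now make this precise.

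Fix $\theta>1$, a continuous function $\phi:\Om\to[1,\theta]$, points $x_1,\dots,x_{n_0}\in\Omega$, and functions $\mu_l,\nu_l\in L^\infty(\Omega)$ with
\[
\mu_l\ge0,\qquad\phi\mu_l\le\nu_l\le\theta\mu_l,\qquad\textstyle\sum_l\mu_l\not\equiv0.
\]
For ${\bf q}\in(0,\infty)^{n_0}$, let $J({\bf q})$ be the solution $w$ of
\begin{equation}\label{nonlocal}
-d_1\Delta w=\sum_lq_l(\nu_l-\mu_lw)\ \text{ in }\Omega,\qquad\dn w=0\ \text{ on }\partial\Omega.
\end{equation}
It depends continuously on ${\bf q}$, and $1\le J({\bf q})\le\theta$. Put $\pi w=(w(x_l))_l$ and $H=\pi\circ J$.

\begin{lem}\label{real}
Let $D_1,\dots,D_N$ be disjoint open subsets of $(\frac12,\theta+1)^{n_0}$ such that each degree $\deg({\rm id}-H,D_i,0)$ is defined and nonzero. Let $\eta>0$. Then there are smooth coefficients satisfying {\bf (H1)}, with
\[
g\equiv0,\qquad e>0,\qquad\max\{1,\phi-\eta\}\le r/c\le\theta,
\]
for which \eqref{Eq1} has $N$ distinct positive $T$-periodic solutions. The first component of the $i$-th solution is within $\eta$ of $J({\bf q})$ for some ${\bf q}\in D_i$. If $n\ge2$, the coefficients and the solutions can be taken time-independent.
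\end{lem}

\begin{proof}
Let $k$ be a large integer. We treat two cases together.
\begin{itemize}
\item In the \emph{stationary case}, $n\ge2$ and $X_k=C(\Om)$, viewed as a space of time-independent functions.
\item In the \emph{periodic case}, $n\ge1$ and $X_k$ is the space of continuous $T/k$-periodic functions on $\R\times\Om$.
\end{itemize}
For $u\in X_k$ we put $\pi u=(u(0,x_l))_l$.

\medskip
\noindent{\bf Step 1. Separating the supports.} Tile $\R^n$ by closed cubes of side $1/k$. In the interior of each cube $Q\subset\Omega$, choose $n_0$ disjoint closed balls whose radius is a fixed multiple of $1/k$. Let $\zeta_{Q,l}\ge0$ be a smooth function of integral one, supported in the $l$-th ball and bounded by $Ck^n$. Put
\[
\mu_l^k=\sum_Q\Big(\int_Q\mu_l\Big)\zeta_{Q,l},\qquad\nu_l^k=\sum_Q\Big(\int_Q\nu_l\Big)\zeta_{Q,l}.
\]
In the periodic case, fix disjoint nondegenerate compact intervals $I_1<I_1'<\dots<I_{n_0}<I_{n_0}'$ in $(0,T)$. Multiply both $\mu_l^k$ and $\nu_l^k$ by $\vartheta_l(kt)$, where $\vartheta_l\ge0$ is smooth, $T$-periodic, of mean one, and supported in $I_l'+T\mathbb Z$.

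In both cases, $\mu_l^k$ and $\nu_l^k$ are uniformly bounded and converge weak-$*$ to $\mu_l$ and $\nu_l$. They have the same support $\Sigma_l$. Let
\[
\mu^k=\frac1k+\sum_l\mu_l^k,\qquad\nu^k=\frac\theta k+\sum_l\nu_l^k.
\]
For large $k$, the uniform continuity of $\phi$ gives $\max\{1,\phi-\eta\}\le\nu^k/\mu^k\le\theta$.

\medskip
\noindent{\bf Step 2. Connecting $x_l$ to $\Sigma_l$.} For smooth positive $e\in X_k$, let $G:X_k\to X_k$ be the inverse of $\partial_t-d_2\Delta+e$ with the Neumann condition. It is a bounded positive operator. We claim that we can choose $e$, and smooth nonnegative $\sigma_l\in X_k$ supported in $\{|x-x_l|\le1/k\}$, such that
\begin{equation}\label{wire}
G\sigma_l>\Big(1-\frac1k\Big)\sum_{l'}G\sigma_{l'}\quad\text{on }\Sigma_l,\qquad l=1,\dots,n_0.
\end{equation}

In the stationary case, take $\sigma_l\not\equiv0$ supported in one more small closed ball near $x_l$, chosen so that all the balls are disjoint. Give this ball the label $l$. Since $n\ge2$ and $\Omega$ is connected, there are smooth connected open sets $\Omega_l\Subset\Omega$, with disjoint closures, such that $\Omega_l$ contains all the balls with label $l$. Indeed, compactly supported diffeomorphisms of $\Omega$ act transitively on ordered configurations of a given number of distinct points. So one such diffeomorphism shrinks the balls and moves those with label $l$ into the $l$-th of $n_0$ fixed, separated balls. We take for $\Omega_l$ the preimages of these fixed balls.

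Let $e=1+Le_0$, where $e_0\ge0$ is smooth and vanishes exactly on $\bigcup_l\overline{\Omega_l}$. In $\Omega_l$, the function $G\sigma_l$ is bounded below by the solution of $-d_2\Delta v+v=\sigma_l$ with zero Dirichlet data. That solution is positive and independent of $L$. Now let $l'\ne l$ and $v_L=G\sigma_{l'}$. The energy identity bounds $\|v_L\|_{H^1}$ and $L\int e_0v_L^2$. Every weak limit of $v_L$ as $L\to\infty$ therefore vanishes where $e_0>0$. Its restriction to $\Omega_l$ lies in $H_0^1(\Omega_l)$ and solves $-d_2\Delta v+v=0$, so it is zero. By interior estimates, $v_L\to0$ uniformly on $\Sigma_l$. This gives \eqref{wire} for large $L$.

In the periodic case, take $\sigma_l\not\equiv0$ supported in $\{kt\in I_l+T\mathbb Z,\ |x-x_l|\le1/k\}$, and let $e\equiv L$. Then
\[
(G\sigma_l)(t)=\int_{-\infty}^t\ee^{-L(t-t')}\ee^{d_2(t-t')\Delta}\sigma_l(t')\,dt'.
\]
Let $kt\in I_l'$, and let $t_l=(\min I_l)/k$. The positivity of the Neumann heat kernel gives $G\sigma_l\ge C^{-1}\ee^{-L(t-t_l)}$ on $\Om$, with $C$ independent of $L$. For $l'\ne l$, the function $\sigma_{l'}$ vanishes on $[t_l,t]$, so $G\sigma_{l'}\le CL^{-1}\ee^{-L(t-t_l)}$. Again \eqref{wire} holds for large $L$.

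Put $\sigma=\sigma_0+\sum_l\sigma_l$ and $V=G\sigma$, where the constant $\sigma_0>0$ is so small that $G\sigma_l\ge(1-1/k)V$ on each $\Sigma_l$. The functions $\sigma$ and $V$ are smooth and positive.

\medskip
\noindent{\bf Step 3. The coefficients.} Let $\mathcal O_k=\{u\in X_k:\frac12<u<\theta+1\}$. For small $\varepsilon_k>0$ and $u\in\overline{\mathcal O_k}$, the contraction principle gives a solution $v=v[u]$ of
\[
v=G(\sigma u-\varepsilon_kv^2),
\]
which is continuous in $u$ and satisfies $|v-G(\sigma u)|\le V/k$. We also require $\varepsilon_k(1+\|\sigma\|)\le1/k$. Put $q[u]=v[u]/V$. Since $G(\sigma u)/V$ is a weighted average of $u$, we have $\frac14\le q[u]\le\theta+2$ for $k\ge4$. By Step 2,
\begin{equation}\label{copy}
|q[u]-u(0,x_l)|\le\sup_{t\in\R,\ |x-x_l|\le1/k}|u(t,x)-u(0,x_l)|+\frac{\theta+2}{k}\qquad\text{on }\Sigma_l.
\end{equation}
Let $\mathcal F_k(u)$ be the solution $w\in X_k$ of the linear Neumann problem
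\begin{equation}\label{Fk}
\partial_tw-d_1\Delta w=q[u](\nu^k-\mu^kw)-\varepsilon_k(\sigma+u)w.
\end{equation}
Then $0\le w\le\theta$, and the right side is bounded uniformly in $k$ and $u$. By $L^p$ estimates, $\mathcal F_k$ is continuous and compact, and its values are equicontinuous, uniformly in $k$.

If $u$ is a fixed point of $\mathcal F_k$, then $(u,\varepsilon_kv[u])$ is a positive solution of \eqref{Eq1} with
\[
r=\frac{\nu^k}{\varepsilon_kV},\quad c=\frac{\mu^k}{\varepsilon_kV},\quad s=\varepsilon_k\sigma,\quad b=\varepsilon_k,\quad f=1,\quad a=g=0,
\]
and with $e$ from Step 2. It is classical by Schauder estimates. These coefficients have the required properties.

\medskip
\noindent{\bf Step 4. The degree.} Suppose that, along a sequence $k\to\infty$,
\[
u_k=\lambda_k\mathcal F_k(u_k)+(1-\lambda_k)J(\pi u_k),\qquad u_k\in\overline{\mathcal O_k},\quad\lambda_k\in[0,1].
\]
The functions $u_k$ and $\mathcal F_k(u_k)$ are equicontinuous and $T/k$-periodic. Along a subsequence they converge uniformly to time-independent functions $u$ and $w$. By \eqref{copy}, $q[u_k]\mu^k$ and $q[u_k]\nu^k$ converge weak-$*$ to $\sum_lu(x_l)\mu_l$ and $\sum_lu(x_l)\nu_l$. Passing to the limit in the weak form of \eqref{Fk}, we get $w=J(\pi u)$. Hence
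\begin{equation}\label{lim}
u=J(\pi u),\qquad H(\pi u)=\pi u,\qquad1\le u\le\theta.
\end{equation}
Let $\mathcal O_{k,i}=\{u\in\mathcal O_k:\pi u\in D_i\}$. Since $H$ has no fixed point on $\partial D_i$, \eqref{lim} shows that the homotopy has no fixed point on $\partial\mathcal O_{k,i}$ for large $k$. The homotopy and commutativity properties of the Leray--Schauder index \cite{GD} give
\[
\deg({\rm id}-\mathcal F_k,\mathcal O_{k,i},0)=\deg({\rm id}-J\circ\pi,\mathcal O_{k,i},0)=\deg({\rm id}-\pi\circ J,D_i,0)\ne0.
\]
So $\mathcal F_k$ has a fixed point in each of the disjoint sets $\mathcal O_{k,i}$. By \eqref{lim}, for large $k$ that fixed point is within $\eta$ of $J({\bf q})$ for some ${\bf q}\in D_i$.
\end{proof}

\subsection{A boundary layer}

We next show that \eqref{nonlocal} can imitate a first-order differential equation. Fix $\theta'\in[1,\theta]$, a smooth function $\chi\ge0$ with compact support in $(0,1)$, and a smooth function $S:\R\to[1,\theta]$. For $q,q'>0$, let $Z=Z(\tau;q,q')$ solve
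\begin{equation}\label{Z}
\frac{dZ}{d\tau}=q'\chi(\tau)(S(\tau)-Z),\qquad Z(0)=\frac{\theta q+\theta'q'}{q+q'}.
\end{equation}
Put $h(q,q')=Z(1;q,q')\in[1,\theta]$.

Let $B$ be a ball, and let $B'$ be the concentric ball of half its radius. For $\delta\in(0,1)$, let $y$ be the continuous function that equals $\frac12$ on $\partial B$, equals $\ee^{1/\delta}$ on $\overline{B'}$, and is harmonic in between. It is Lipschitz and superharmonic in $B$. Define
\[
\tau=\delta\log y,\qquad\alpha=\delta^{-1}|\nabla y|^2\,{\bf 1}_{\{y<1\}},\qquad\beta=\delta\chi(\tau)\frac{|\nabla y|^2}{y^2}.
\]

\begin{lem}\label{layer}
Let $w\in H^1(B)\cap C(\overline B)$ satisfy $1\le w\le\theta$ and
\[
-\Delta w=q\alpha(\theta-w)+q'\alpha(\theta'-w)+q'\beta(S(\tau)-w)\quad\text{in }B.
\]
Then $|w-Z(\tau;q,q')|\le C\delta$ on $\{y\ge1\}$. The constant $C$ is independent of $\delta$ and $w$, and is locally uniform in $(q,q')$. In particular, $|w-h(q,q')|\le C\delta$ at the center of $B$.
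\end{lem}

\begin{proof}
The function $W=Z(\tau(x);q,q')$ is constant near $\overline{B'}$ and equals $Z(0)$ on $\{y\le1\}$. It satisfies $-\Delta W=(\delta Z'-\delta^2Z'')|\nabla y|^2/y^2$. With $\mathcal L=-\Delta+(q+q')\alpha+q'\beta$, it follows from \eqref{Z} that
\[
\mathcal L(w-W)=\delta^2Z''(\tau)\frac{|\nabla y|^2}{y^2}.
\]
Let $M=\max|Z''|$ and
\[
\overline W=M\delta^2\log(2y)+4\theta(1-y)_+^2+\frac{8\theta\delta}{q+q'}.
\]
In the weak sense, $-\Delta\log(2y)\ge|\nabla y|^2/y^2$ and $-\Delta(1-y)_+^2=-2\delta\alpha$. All three terms of $\overline W$ are nonnegative, so $\mathcal L\overline W\ge M\delta^2|\nabla y|^2/y^2$. Also $\overline W\ge\theta\ge|w-W|$ on $\partial B$. The maximum principle gives $|w-W|\le\overline W$ in $B$. Since $\log y\le1/\delta$, we have $\overline W\le C\delta$ on $\{y\ge1\}$.
\end{proof}

Let $z_*=h(1,1)$, and define the planar map
\[
H_0(q_1,q_2)=\big(h(q_1/z_*,q_2/z_*),\,h(q_2/z_*,q_1/z_*)\big).
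\]
It fixes $(z_*,z_*)$, and its Jacobian there has the eigenvalues $\lambda_\pm=(\partial_qh\pm\partial_{q'}h)(1,1)/z_*$. Suppose that
\begin{equation}\label{saddle}
\lambda_+<1<\lambda_-.
\end{equation}
Then this fixed point is isolated and has index $-1$. Let $D^-$ be a sufficiently small disc around it, and let $D^+=(\frac12,\theta+1)^2\setminus\overline{D^-}$. Since $H_0$ takes its values in $[1,\theta]^2$, the total degree on the square is $1$. Therefore
\begin{equation}\label{deg}
\deg({\rm id}-H_0,D^-,0)=-1,\qquad\deg({\rm id}-H_0,D^+,0)=2.
\end{equation}

Now take $n_0=2N$ balls $B_l\Subset\Omega$ with disjoint closures and centers $x_l$, and group them in pairs $\{l,l'\}$. Let $\tau_l,\alpha_l,\beta_l$ be the functions above for $B_l$, with $\alpha_l$ and $\beta_l$ extended by zero. In \eqref{nonlocal} take
\begin{equation}\label{munu}
\mu_l=\frac{d_1}{z_*}\big(\alpha_l+\alpha_{l'}+\beta_{l'}\big),\qquad\nu_l=\frac{d_1}{z_*}\big(\theta\alpha_l+\theta'\alpha_{l'}+S(\tau_{l'})\beta_{l'}\big).
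\end{equation}
In $B_l$, the function $J({\bf q})$ satisfies the equation of Lemma \ref{layer} with $(q,q')=(q_l/z_*,q_{l'}/z_*)$. As $\delta\to0$, the map $H$ therefore converges locally uniformly to the product of $N$ copies of $H_0$. Together with \eqref{deg}, this proves the following.

\begin{lem}\label{prodlem}
Assume \eqref{saddle}. For small $\delta$, the map ${\rm id}-H$ defined by \eqref{munu} has nonzero degree on each of the $2^N$ disjoint sets $D^\pm\times\dots\times D^\pm$.
\end{lem}

\subsection{Proofs of Theorem \ref{TH4} and Theorem \ref{TH5}(ii)}

\begin{proof}[Proof of Theorem \ref{TH4}]
Take $\theta'=1$ and $S\equiv1$, and choose $\chi$ with
\[
\int\chi=\Lambda:=\log\frac{\theta-1}{2}.
\]
The assumption $\theta>\Theta$ says exactly that $\Lambda>1$. Solving \eqref{Z}, we find
\[
h(q,q')=1+(\theta-1)\frac{q}{q+q'}\ee^{-\Lambda q'}.
\]
Thus $z_*=2$, $\partial_qh(1,1)=\frac12$ and $\partial_{q'}h(1,1)=-\frac12-\Lambda$. Consequently
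\[
\lambda_+=-\frac\Lambda2<1<\frac{1+\Lambda}{2}=\lambda_-.
\]
The theorem now follows from Lemma \ref{prodlem} and from Lemma \ref{real} with $\phi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH5}(ii)]
Let $A=2+\varepsilon/2$. Choose $\chi$ with $\Lambda=\int\chi$ so large that $(A-1)(1-\ee^{-\Lambda/A})>1$. Take
\[
\theta=\theta'=A\ee^{(1-1/A)\Lambda},\qquad S(\tau)=\frac\theta A\exp\Big(-\Big(1-\frac1A\Big)\int_0^\tau\chi\Big)\in\Big[1,\frac\theta A\Big].
\]
Then $Z$ does not depend on $q$. Moreover $Z(\cdot;1,1)=AS$, so $z_*=A$. At $q'=1$, the function $\xi=\partial_{q'}\log Z$ solves $\xi'=(\chi/A)(1-A-\xi)$ with $\xi(0)=0$. Hence
\[
\lambda_-=-\lambda_+=(A-1)(1-\ee^{-\Lambda/A})>1,
\]
and \eqref{saddle} holds. Fix $\eta\in(0,1)$ with $(A+3\eta)/(1-\eta)\le2+\varepsilon$. Take $D^-$ so small that $|Z(\cdot;q,q')-AS|\le\eta$ whenever $z_*(q,q')\in D^-$.

\medskip
\noindent{\bf Case 1: $n\ge2$.} Use \eqref{munu} with one pair of balls. Let $\phi=S(\tau_l)$ in $B_l$, and $\phi=\theta/A$ elsewhere. This function is continuous and satisfies $\phi\mu_l\le\nu_l$. For small $\delta$ and ${\bf q}\in D^-$,
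\begin{equation}\label{Jb}
J({\bf q})\le A\phi+2\eta.
\end{equation}
On the parts of the balls where $y\ge1$, this follows from Lemma \ref{layer}. Elsewhere it follows from $J({\bf q})\le\theta=A\phi$. Lemmas \ref{prodlem} and \ref{real} give two positive steady states. The one attached to $D^-$ satisfies
\[
\frac{cU_1}{r}\le\frac{A\phi+3\eta}{\phi-\eta}\le2+\varepsilon.
\]
Since $g\equiv0$, this proves \eqref{twoeps}.

\medskip
\noindent{\bf Case 2: $n=1$.} After rescaling, $\Omega=(0,1)$. Here we give one layer to each stage. Take $B=(0,2)$, and set on $(0,1)$
\[
\mu=\frac{2\alpha+\beta}{z_*},\qquad\nu=\frac{2\theta\alpha+S(\tau)\beta}{z_*},\qquad\phi=S(\tau).
\]
The functions $\mu$ and $\nu$ vanish on $(\frac12,1)$. Let $\sharp$ denote the reflection $x\mapsto1-x$. For continuous $u,v$ with values in $[\frac12,\theta+1]$, define $\mathcal F(u,v)=(w_1,w_2)$ by the Neumann problems
\[
-w_1''=v(\nu-\mu w_1),\qquad-w_2''=u(\nu^\sharp-\mu^\sharp w_2).
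\]
The map $\mathcal F$ is compact, and $1\le w_i\le\theta$. Its values lie in the closed subspace of pairs whose first component is constant on $[\frac12,1]$ and whose second is constant on $[0,\frac12]$. On this subspace, $\mathcal F$ depends only on $(u(1),v(0))$.

Reflect $w_1$ and $w_2^\sharp$ evenly about $x=1$, and apply Lemma \ref{layer} with $q=q'$. It shows that the induced planar map $(u(1),v(0))\mapsto(w_1(1),w_2(0))$ tends to $H_0$ as $\delta\to0$. Fix $\delta$ small. By \eqref{deg} and the reduction and commutativity properties of the degree, ${\rm id}-\mathcal F$ has nonzero degree on each of the two sets
\[
\mathcal O^\pm=\{(u,v):\tfrac12<u,v<\theta+1,\ (u(1),v(0))\in D^\pm\}.
\]
As in \eqref{Jb}, the fixed points in $\mathcal O^-$ satisfy $u,v^\sharp\le A\phi+2\eta$.

Let $\mu^k,\nu^k$ be obtained by mollifying the extensions of $\mu,\nu$ by zero, at scale $1/k$, and adding $1/k$ and $\theta/k$ respectively. They converge to $\mu,\nu$ in $L^2$, and $\phi-\eta\le\nu^k/\mu^k\le\theta$ for large $k$. Take
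\[
r=kd_1\nu^k,\quad c=kd_1\mu^k,\quad s=\frac{d_2}{k}(\nu^k)^\sharp,\quad g=d_2(\mu^k)^\sharp,\quad b=\frac1k,\quad f=1,\quad a=e=0.
\]
Then $(u,v/k)$ is a steady state of \eqref{Eq1} if $(u,v)$ is a fixed point of the compact map $\mathcal F_k(u,v)=(w_1,w_2)$ defined by the Neumann problems
\[
-w_1''=v(\nu^k-\mu^kw_1)-\frac{s+u/k}{d_1}w_1,\qquad-w_2''=u\big((\nu^k)^\sharp-(\mu^k)^\sharp w_2\big)-\frac{v}{kd_2}w_2.
\]
Here $0\le w_i\le\theta$. So these equations differ from those for $\mathcal F$ by terms that tend to zero in $L^2$, uniformly in $(u,v)$, and $\mathcal F_k\to\mathcal F$ uniformly. For large $k$, the map $\mathcal F_k$ therefore has a fixed point in each of $\mathcal O^+$ and $\mathcal O^-$. By compactness, the one in $\mathcal O^-$ is within $\eta$ of a fixed point of $\mathcal F$ in $\mathcal O^-$. It thus satisfies $u,v^\sharp\le A\phi+3\eta$, and both inequalities in \eqref{twoeps} follow as in Case 1.
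\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} K. J. Brown and Y. Zhang, On a system of reaction-diffusion equations describing a population with two age groups, \emph{J. Math. Anal. Appl.} 282 (2003), 444--452.

\bibitem{CCM} R. S. Cantrell, C. Cosner and S. Mart\'inez, Persistence for a two-stage reaction-diffusion system, \emph{Mathematics} 8 (2020), 396.

\bibitem{CCS} R. S. Cantrell, C. Cosner and R. B. Salako, Effects of dispersal rates in a two-stage reaction-diffusion system, \emph{J. Math. Biol.} 86 (2023), 41.

\bibitem{Coogan} S. Coogan, A contractive approach to separable Lyapunov functions for monotone systems, arXiv:1704.04218.

\bibitem{FS} F. Forni and R. Sepulchre, A differential Lyapunov framework for contraction analysis, \emph{IEEE Trans. Automat. Control} 59 (2014), 614--628.

\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

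\bibitem{GDS} H. M. Gueguezo, T. J. Doumat\`e and R. B. Salako, Global dynamics of a two-stage structured diffusive population model in time-periodic and spatially heterogeneous environments, arXiv:2407.18669.

\bibitem{LX} Y. Lou and M.-Z. Xin, Hopf bifurcation in a predator-prey model with diffusion and spatial heterogeneity, arXiv:2610.02630.

\bibitem{NSW} W. Ni, J. Shi and M. Wang, Global stability of nonhomogeneous equilibrium solution for the diffusive Lotka--Volterra competition model, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 132.

\bibitem{OSUU} M. A. Onyido, R. B. Salako, M. O. Uba and C. I. Udeani, Asymptotic limits of the principal spectrum point of a nonlocal dispersal cooperative system and application to a two-stage structured population model, arXiv:2306.17734.

\bibitem{PR} M. Prizzi and K. P. Rybakowski, Inverse problems and chaotic dynamics of parabolic equations on arbitrary spatial domains, \emph{J. Differential Equations} 142 (1998), 17--53.

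\bibitem{Thompson} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{Uba} M. O. Uba, Structure-preserving numerical schemes for two-stage local and nonlocal dispersal systems, arXiv:2609.29524.

\end{thebibliography}

\end{document}
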